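\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[margin=30mm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Nh}{\widehat{N}}
\newcommand{\PSL}{PSL_2(\C)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Essential edges without pseudo-developing maps]
{Colourings of Ideal Triangulations:\\ Essential Edges without Pseudo-Developing Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Segerman and Tillmann proved that an ideal triangulation whose hyperbolic gluing
equations are solvable has only essential edges. We give a short proof by writing down a
covering space in which each boundary component has one colour and each edge has two.
The same space proves their theorem for the generalised gluing equations.
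\end{abstract}

\keywords{3--manifold, ideal triangulation, essential edge, gluing equations, colouring}

\maketitle

\section{Introduction}

Thurston \cite{t} introduced the gluing equations in order to assemble hyperbolic
3--manifolds from ideal tetrahedra, and Yoshida \cite{y} used their solutions to map the
universal cover to hyperbolic 3--space. Such a pseudo-developing map cannot exist if some
edge is homotopic into the boundary. Segerman and Tillmann \cite[Theorem~1]{st} showed
that the equations themselves exclude such edges. The purpose of this note is to give a
simpler proof of their result. The terms used are defined in Sections~\ref{sec:tri}
and~\ref{sec:shapes}.

\begin{thm}[Segerman--Tillmann]\label{thm:essential}
Suppose that the hyperbolic gluing equations of an ideal triangulation of the
topologically finite, orientable 3--manifold $N$ have a solution. Then every edge of the
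triangulation is essential.
\end{thm}

The idea is to regard the points of $\C\cup\{\infty\}$ as colours. Take one copy of each
tetrahedron for \emph{every} colouring of its vertices with the prescribed cross-ratio,
and glue paired faces whenever their colours match. The gluing equations say that the
result covers $N.$ In this cover, the colour is constant along any path in the boundary,
but the two ends of an edge have different colours. So no edge is homotopic into the
boundary. The same argument with finitely many colours gives a little more.

\begin{cor}\label{cor:finite}
Under the hypothesis of Theorem~\ref{thm:essential}, the compact core of $N$ has a finite
cover in which every edge joins two different boundary components.
\end{cor}

Segerman and Tillmann also consider the \emph{$\xi$--hyperbolic gluing equations}, in which
the shape parameters around the edge $e$ multiply to a given $\xi_e\in S^1$ instead of
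$1.$ A solution has a holonomy representation, defined on the fundamental group of the
complement of the edges. Its kernel determines a cover $N_o$ of $N$ that is branched along
the edges, possibly with infinite index. This cover is a component of the space just
described, so we also obtain \cite[Theorem~3]{st}:

\begin{thm}[Segerman--Tillmann]\label{thm:branched}
Suppose that the $\xi$--hyperbolic gluing equations of an ideal triangulation of the
topologically finite, orientable 3--manifold $N$ have a solution. Then every edge of the
associated branched cover $N_o$ is essential.
\end{thm}

Earlier proofs of Theorem~\ref{thm:essential} go through a pseudo-developing map. The
original one develops the universal cover of a handlebody, makes a homotopy transverse to
the edges, and evaluates the holonomy on the resulting relation; a remark in
\cite[Section~4.2]{st} attributes to Cooper the suggestion that subdivision would allow
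local arguments. The shortest earlier proof known to us is due to Dunfield and Garoufalidis
\cite[Lemma~3.5]{dg}, who work with torus cusps. They develop the universal cover of the
complement $N^\circ$ of the edges, use normal generators for the kernel of
$\pi_1N^\circ\to\pi_1N$ to make the map descend, extend it over the edges, and then extend
it to the ends. Luo \cite[Theorem~4.1]{luo} develops only the vertices, over any
commutative ring, and proves independence of the path using the dual 2--complex of the
universal cover. See also Kim, Kim and Yoon \cite[Corollary~2.21]{kky}.

The proof below shares one calculation with these, namely Thurston's telescoping product
around an edge. Everything else is replaced by one application of homotopy lifting. Since
all colourings are kept, there is no choice whose global consistency has to be checked,
and no map that has to descend or be extended. In particular, the proof of
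Theorem~\ref{thm:essential} uses no universal cover, fundamental group, representation,
general position or hyperbolic geometry.

Gluing together all coloured copies of the simplices is not a new device. With $d+1$
colours in dimension $d,$ it gives the \emph{unfolding} of Izmestiev and Joswig \cite{ij};
see also Izmestiev \cite[Section~3]{iz}, who traces the underlying monodromy to Fisk
\cite{fisk} and points out the analogy with the space of germs of an analytic function.
What is done here is to let the cross-ratios decide which colourings are allowed, and to
read off both theorems from the resulting space.

\medskip
\noindent\textbf{Outline:} Sections~\ref{sec:tri} and~\ref{sec:shapes} fix notation and
recall the properties of cross-ratios. Section~\ref{sec:cover} contains the construction and
the proofs of both theorems. Corollary~\ref{cor:finite} and an example follow in
Section~\ref{sec:palette}.

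\section{Triangulations and essential edges}
\label{sec:tri}

An \emph{ideal triangulation} of the oriented 3--manifold $N$ is a finite set of disjoint
oriented tetrahedra, whose faces are matched in pairs by orientation reversing affine maps,
such that $N$ is the quotient space with its vertices removed. We may take $N$ to be
connected, and make no assumption on the vertex links. A \emph{tetrahedron} always means
one of these disjoint tetrahedra. It therefore has four distinct vertices and six distinct
edges, whatever identifications occur in the quotient.

Cutting a small corner off each tetrahedron at each vertex, compatibly with the face
pairings, leaves the \emph{compact core} $C\subset N.$ Its boundary is made up of
\emph{corner triangles}, four disjoint ones in each tetrahedron. An edge $e$ of $N$ is
\emph{essential} if the arc $e\cap C$ is not homotopic in $C,$ relative to its endpoints, to
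a path in $\partial C.$ For a branched cover of $N,$ the definition is the same with the
preimages of $C$ and $\partial C.$

\section{Shapes and their colours}
\label{sec:shapes}

\subsection{Gluing equations}

For each tetrahedron $\sigma,$ fix a positively oriented ordering $(v_0,v_1,v_2,v_3)$ of its
vertices and a \emph{shape} $z=z_\sigma\in\C\setminus\{0,1\}.$ The edges $v_0v_1,$
$v_0v_2,$ $v_0v_3$ carry the \emph{shape parameters}
\[
z,\qquad z'=\frac{1}{1-z},\qquad z''=\frac{z-1}{z},
\]
and opposite edges carry equal parameters. (The other labelling convention amounts to
reversing the orientation of $N.$) Write $z(ab)$ for the parameter of the edge $ab.$ For an
edge $e$ of $N,$ let $h(e)$ be the product of $z(ab)$ over all edges $ab$ of tetrahedra that
map to $e.$ The \emph{hyperbolic gluing equations} are $h(e)=1$ for all $e,$ and the
\emph{$\xi$--hyperbolic gluing equations} are $h(e)=\xi_e$ for all $e.$

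\subsection{Colourings}

A \emph{colouring} of $\sigma$ is a map $f$ from its vertices to $\C\cup\{\infty\}$ of the form
\[
(v_0,v_1,v_2,v_3)\longmapsto \big(g(\infty),\,g(0),\,g(1),\,g(z)\big),
\]
where $g$ is a M\"obius transformation. The four colours are distinct. Since M\"obius
transformations act simply transitively on ordered triples of distinct points,
\begin{equation}\label{eq:extend}
\text{\emph{any three distinct colours on the vertices of a face extend to a unique colouring.}}
\end{equation}
Let $[p,q,r,s]=\frac{(r-p)(s-q)}{(r-q)(s-p)}$ be the cross-ratio, which is M\"obius invariant
and satisfies $[\infty,0,r,s]=s/r.$ The usual meaning of the shape parameters is that
\begin{equation}\label{eq:ratio}
[f(a),f(b),f(c),f(d)]=z(ab)
\end{equation}
for every colouring $f$ and every positive ordering $(a,b,c,d)$ of the vertices of $\sigma.$
Indeed, $[\infty,0,1,z]=z,$ $[\infty,1,z,0]=z'$ and $[\infty,z,0,1]=z''.$ The remaining
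positive orderings differ from these three by double transpositions, which change neither
side of \eqref{eq:ratio}.

\subsection{The branched cover}
\label{sec:No}

This subsection only serves to define the space in Theorem~\ref{thm:branched}, following
\cite[Section~4.2]{st}. Let $N^\circ$ be $N$ with its edges removed; it deformation retracts
to the handlebody used there. Fix a tetrahedron $\sigma_0,$ a base point inside it, and a
colouring $f_0$ of it. Follow a loop $\gamma$ in $N^\circ,$ and colour each tetrahedron
entered so that it matches the previous one on the face just crossed. On its return,
$\sigma_0$ has the colouring $\rho(\gamma)\circ f_0$ for a unique $\rho(\gamma)\in\PSL.$ This
is the \emph{holonomy} $\rho\colon\pi_1N^\circ\to\PSL.$

The cover of $N^\circ$ corresponding to $\ker\rho$ consists of ideal tetrahedra without
their edges, glued along faces. The space $N_o$ is obtained by restoring the edges of these
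tetrahedra and using the same face pairings.

\section{The colouring construction}
\label{sec:cover}

Fix any shapes. Take a copy $(\sigma,f)$ of each tetrahedron $\sigma$ for each of its
colourings $f.$ Whenever a face pairing $\varphi$ takes a face of $\sigma$ to a face of
$\sigma',$ use it to glue $(\sigma,f)$ to $(\sigma',f')$ if $f=f'\circ\varphi$ on the three
vertices of that face. By \eqref{eq:extend}, every face of every copy has exactly one
partner. Let $\Nh$ be the quotient of the disjoint union of all copies, with the vertices
removed, and let $\pi\colon\Nh\to N$ be the map that forgets the colours.

\begin{lem}\label{lem:colours}
No path in $\pi^{-1}(\partial C)$ joins the two points in which an edge of $\Nh$ meets
$\pi^{-1}(\partial C).$
\end{lem}

\begin{proof}
Give each corner triangle of $(\sigma,f)$ the colour of the vertex that it cuts off. The
gluings preserve colours, so this defines a locally constant function on
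$\pi^{-1}(\partial C).$ It takes different values at the two ends of an edge of
$(\sigma,f),$ because $f$ is injective.
\end{proof}

\begin{lem}\label{lem:cover}
The map $\pi$ is a covering over $N^\circ.$ If $h(e)=1$ for every edge $e,$ then it is a
covering over all of $N.$
\end{lem}

\begin{proof}
The interior of a tetrahedron is evenly covered. So is a small ball about an interior
point of a face, since the copies of its two halves are matched in pairs.

A small ball $U$ about a point of the edge $e$ is a cycle of $k$ wedges, one for each factor
of $h(e).$ Say the $i$--th wedge lies along the edge $a_ib_i$ of the tetrahedron $\sigma_i$
with vertices $(a_i,b_i,c_i,d_i),$ and is glued to the next by the face pairing
\[
(a_i,b_i,d_i)\longmapsto(a_{i+1},b_{i+1},c_{i+1}),
\]
with indices modulo $k.$ The $\sigma_i$ need not be distinct. As face pairings reverse
orientation, these $k$ orderings have the same sign. Exchanging the letters $a$ and $b$ if
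necessary, we take them to be positive.

Start in any copy $(\sigma_1,f_1)$ and cross these $k$ faces in turn, arriving in
$(\sigma_2,f_2),\ldots,(\sigma_k,f_k)$ and finally $(\sigma_1,f_{k+1}).$ The colours
$f_i(a_i)$ and $f_i(b_i)$ do not depend on $i.$ Let $\mu$ be a M\"obius transformation
sending them to $\infty$ and $0,$ and put $w_i=\mu(f_i(c_i)).$ Since
$f_i(d_i)=f_{i+1}(c_{i+1}),$ equation \eqref{eq:ratio} reads $w_{i+1}/w_i=z(a_ib_i).$ Hence
\[
w_{k+1}=h(e)\,w_1.
\]
If $h(e)=1,$ then $f_{k+1}$ and $f_1$ agree at $a_1,b_1,c_1,$ and so are equal by
\eqref{eq:extend}. The copies of the wedges therefore close up in cycles of length $k,$ and
$\pi^{-1}(U)$ is a disjoint union of copies of $U.$
\end{proof}

We use the homotopy lifting property in the following form \cite[Proposition~1.30]{hat}. In
any covering space, connected or not, if two paths in the base are homotopic relative to
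their endpoints, then lifts that start at the same point end at the same point.

\begin{proof}[Proofs of Theorems~\ref{thm:essential} and~\ref{thm:branched}]
Suppose that the shapes solve the hyperbolic gluing equations, so that $\pi$ is a covering by
Lemma~\ref{lem:cover}. Lift the arc $e\cap C$ to an edge of $\Nh.$ If this arc were
homotopic to a path in $\partial C$ relative to its endpoints, then that path would have a
lift in $\pi^{-1}(\partial C)$ joining the two ends of the lifted arc. This contradicts
Lemma~\ref{lem:colours}, and proves Theorem~\ref{thm:essential}.

Now let the shapes solve the $\xi$--hyperbolic gluing equations. The map $\pi$ is still a
covering over $N^\circ.$ By the definition of $\rho,$ the lift of a loop $\gamma$ that starts
in $(\sigma_0,f_0)$ ends in $(\sigma_0,\rho(\gamma)\circ f_0),$ so it is closed exactly when
$\rho(\gamma)=1.$ The component of $\pi^{-1}(N^\circ)$ meeting $(\sigma_0,f_0)$ is thus the
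cover corresponding to $\ker\rho.$ Restoring the edges shows that $N_o$ is a component of
$\Nh.$ By Lemma~\ref{lem:colours}, the ends of an edge of $N_o$ are not joined by any path in
the preimage of $\partial C,$ so the edge is essential. This proves
Theorem~\ref{thm:branched}.
\end{proof}

\begin{rmk}
The second argument does not distinguish between finite and infinite branching, and it does
not use $|\xi_e|=1.$ If all $\xi_e$ equal $1,$ then $N_o$ as defined in
\cite[Section~4.2]{st} is an unbranched cover of $N,$ whereas the introduction of \cite{st}
identifies it with $N.$ The two theorems together cover both readings.
\end{rmk}

\section{A smaller palette}
\label{sec:palette}

\subsection{Finite fields}

Luo \cite{luo} observed that Theorem~\ref{thm:essential} holds for solutions in any field
$K.$ The proof above applies word for word, with colours in $K\cup\{\infty\}$ and M\"obius
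transformations in $PGL_2(K).$ If $K=\F_q,$ then each tetrahedron has $q^3-q$ colourings, and
the cover is finite. We reach this case by the reduction familiar from Mal'cev's proof that
finitely generated linear groups are residually finite.

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
Let $R\subset\C$ be the subring generated by all shape parameters of the solution. The
quotient of a finitely generated commutative ring by a maximal ideal is a finite field
\cite[Theorem~4.19]{eis}, so $R$ maps onto some $\F_q.$ The relations $z(1-z'')=1,$
$z'(1-z)=1$ and $h(e)=1$ persist in $\F_q,$ and the first two keep each shape different from
$0$ and $1.$ We thus have a solution in $\F_q.$ By Lemmas~\ref{lem:colours}
and~\ref{lem:cover}, any component of the resulting space $\pi^{-1}(C)$ is a cover of the
required kind, with at most $q^3-q$ sheets.
\end{proof}

\subsection{Four colours}

Over $\F_3$ the only shape is $z=z'=z''=-1,$ and the gluing equations say that every edge has
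even degree \cite[Section~2]{luo}. Such triangulations are studied by Rubinstein and
Tillmann \cite{rt}. Here all $24$ bijections from the vertices of a tetrahedron to
$\F_3\cup\{\infty\}$ are colourings, and the construction of $\Nh$ reduces to the unfolding
of \cite{ij, iz}.

For example, both edges in Thurston's triangulation of the figure eight knot complement have
degree six. The complete hyperbolic structure has all shape parameters equal to
$z=e^{\pi i/3},$ and reducing $\mathbb{Z}[z]$ modulo $1+z$ gives the solution over $\F_3.$ Four
colours and a cover with at most $24$ sheets thus suffice to see that both edges are
essential.

\end{document}
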